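\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HD}{{\mathrm{HD}}}
\newcommand{\conv}{{\mathrm{conv}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the $(p,2)$-theorem\\ for convex bodies that meet on a convex curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a planar convex curve, and let $\mathcal S$ be a family of convex bodies in which any $p$ members include two with a common point on $X$. Govindarajan and Nivasch proved that $O(p^8)$ points suffice to pierce $\mathcal S$, and that $1.75\cdot 10^9$ points suffice when $p=2$.

We give a short proof from first principles, which lowers these bounds to $365(p-1)^2$ and $327$. It uses neither Tur\'an's theorem, nor linear-programming duality, nor weak epsilon-nets.

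With a little more work, the method gives $p\,\mathrm{polylog}\,p$ points for convex curves in any fixed dimension.
\end{abstract}

\section{Introduction}

Let $\mathcal S$ be a finite family\footnote{Members may be repeated. Our bounds on transversals extend to infinite families of compact convex sets, because the $M$-tuples of points that pierce a given compact set form a closed subset of the compact space $(\R^d\cup\{\infty\})^M$.} of convex bodies in $\R^d$. A set of points \emph{pierces} $\mathcal S$, or is a \emph{transversal} for it, if each body contains one of the points. Suppose that any $p$ of the bodies include $q$ with a common point, where $p\ge q\ge d+1$. Alon and Kleitman~\cite{AK}, solving a problem of Hadwiger and Debrunner~\cite{HD}, proved that the number of points needed to pierce $\mathcal S$ is then bounded in terms of $p$, $q$, and $d$. The optimal bound is denoted $\HD_d(p,q)$. In the plane, $\HD_2(p,3)$ is known to be $O(p^{3+\delta})$~\cite{KST,Rubin} and $\Omega(p^{6/5-\delta})$~\cite{KS}, for every $\delta>0$.

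\paragraph{Bodies that meet on a curve.} Pairwise crossing segments show that no such bound exists in the plane for $q=2$. Govindarajan and Nivasch~\cite{GN} discovered that there is one if the intersections must occur on a convex curve $X$, that is, on a curve contained in the boundary of a convex region. Let us say that $\mathcal S$ satisfies the \emph{$(p,2)$-condition on $X$} if any $p$ of its members include two with a common point on $X$. Under this condition they found a point in an $\Omega(p^{-4})$-fraction of the bodies, and a transversal of size $O(p^8)$. For $p=2$ their bounds are $1/15800$ and $1.75\cdot10^9$.

Their proof, the only one we know of, starts from Tur\'an's theorem. It then establishes a lemma of fractional-Helly type, by classifying the bodies according to how widely they are spread along $X$, bounding the number of badly spread ones with an auxiliary graph, and intersecting two random chords. Finally, it passes to a transversal by linear-programming duality and the weak epsilon-net theorem of Alon et al.~\cite{ABFK}.

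\paragraph{Related work.} An \emph{$r$-interval} is a union of at most $r$ closed intervals of the line. Extending work of Tardos~\cite{Tardos}, Kaiser~\cite{Kaiser} proved by topological means that a finite family of nonempty $r$-intervals with no $\nu+1$ pairwise disjoint members can be pierced by $(r^2-r+1)\nu$ points. Alon~\cite{Alon} derived the bound $2r^2\nu$ from Tur\'an's theorem and linear-programming duality. These results do not apply directly to the sets $S\cap X$, which can have arbitrarily many components. They are nevertheless close relatives of our main lemma; see Section~\ref{sec_conclusion}.

\subsection{Our result}

We prove the theorem of Govindarajan and Nivasch with better bounds:

\begin{theorem}\label{thm_main}
Suppose that a finite family $\mathcal S$ of planar convex bodies satisfies the $(p,2)$-condition on a convex curve $X$.
\begin{enumerate}
\item[(a)] If $p=2$, then $327$ points suffice to pierce $\mathcal S$. In particular, some point lies in at least $|\mathcal S|/327$ of the bodies.
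\item[(b)] For every $p\ge2$, $365(p-1)^2$ points suffice to pierce $\mathcal S$. In particular, some point lies in an $\Omega(p^{-2})$-fraction of the bodies.
\end{enumerate}
\end{theorem}

The idea is to cut $X$ at $O(p)$ points so that \emph{every} body contains a cut point or meets four of the resulting arcs. The cut points and the crossings of chords between them then form a transversal, so there is no fractional solution to round.

The tools for carrying this out are borrowed. The endpoint count in Lemma~\ref{lemma_deep} is Alon's~\cite{Alon}. The weight doubling in Lemma~\ref{lemma_cut} is the technique of Welzl~\cite{Welzl} and Clarkson~\cite{Clarkson}, in the form that Br\"onnimann and Goodrich~\cite{BG} used for hitting sets. The crossing chords of Lemma~\ref{lemma_chords} come from~\cite{AKNSS,CEGGSW}, and also appear in~\cite{GN}. Everything needed for Theorem~\ref{thm_main} is proved in Section~\ref{sec_proof}. Section~\ref{sec_Rd} treats higher dimensions.

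\section{The proof}\label{sec_proof}

The first two steps involve no geometry. Let $P$ be a nonempty finite linearly ordered set, and let $r,\nu$ be positive integers. An \emph{interval} is a set of consecutive points of $P$. We begin with a count:

\begin{lemma}\label{lemma_deep}
Let $U_1,\ldots,U_t$ be a list of nonempty subsets of $P$, each a union of at most $r$ intervals, with no $\nu+1$ of them pairwise disjoint. Then some point lies in at least $t/(2r\nu)$ of them.
\end{lemma}

\begin{proof}
Let $D$ be the largest number of the sets that share a point. Call the first points of the intervals forming $U_a$ the \emph{marks} of $U_a$. If two sets intersect, then one of them contains a mark of the other. A sublist of $m$ sets has at most $rm$ marks, each lying in at most $D$ sets, so it has at most $2rmD$ ordered pairs $(a,b)$ with $U_a\cap U_b\neq\emptyset$, including those with $a=b$. Hence every nonempty sublist has a member that intersects at most $2rD$ of its members, itself included.

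Starting from the whole list, select such a member, delete all the sets that intersect it, and repeat until nothing is left. The selected sets are pairwise disjoint, so there are at most $\nu$ steps. Thus $t\le 2rD\nu$.
\end{proof}

The second step is the heart of the argument. A \emph{$k$-cut} of $P$ is a sequence $y_1\le\cdots\le y_k$ of points of $P$, called \emph{separators}, where $y_1$ is the first point of $P$. The other points fall into $k$ possibly empty intervals $G_1,\ldots,G_k$, called \emph{gaps}: for $i<k$ the gap $G_i$ lies strictly between $y_i$ and $y_{i+1}$, and $G_k$ lies after $y_k$.

\begin{lemma}\label{lemma_cut}
Let $\mathcal F$ be a family of nonempty subsets of $P$ with no $\nu+1$ pairwise disjoint members, and let $k=3r^2\nu$. Then there is a $k$-cut such that every member of $\mathcal F$ contains a separator or meets more than $r$ gaps.
\end{lemma}

\begin{proof}
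Suppose not, so that for every $k$-cut some member of $\mathcal F$ is contained in a union of $r$ gaps. Give every point of $P$ weight $1$, and perform the following round repeatedly.

Let $W$ be the current total weight. For $1\le i\le k$, let $y_i$ be the first point at which the running sum of the weights exceeds $(i-1)W/k$. This is a $k$-cut whose gaps weigh at most $W/k$ each. Choose $r$ gaps whose union $U$ contains a member of $\mathcal F$, and double the weight of every point of $U$.

A round multiplies the total weight by at most $1+r/k\le e^{1/(3r\nu)}$. So, after $t=6r\nu n$ rounds, the total weight is at most $e^{2n}|P|$. On the other hand, the chosen unions $U_1,\ldots,U_t$ each contain a member of $\mathcal F$, so no $\nu+1$ of them are pairwise disjoint. By Lemma~\ref{lemma_deep}, the weight of some point has been doubled at least $3n$ times. Therefore
\begin{equation*}
8^n\le e^{2n}|P|.
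\end{equation*}
Since $e^2<8$, this is false for large $n$.
\end{proof}

For the last step, let $P$ be a finite subset of the planar convex curve $X$, ordered along $X$. A half-plane cuts a single arc from the boundary of a convex body, so we have the following property, which is all we use about $X$:
\begin{itemize}
\item[$(*)$] The points of $P$ in any open half-plane are cyclically consecutive.
\end{itemize}

\begin{lemma}\label{lemma_chords}
For every $k$-cut of $P$ with $k\ge4$, the convex sets that meet at least four gaps can be pierced by $\binom{k-2}{2}$ points.
\end{lemma}

\begin{proof}
There are $\binom{k-2}{2}$ pairs of indices $i,j$ with $i+2\le j\le k-1$. For each of them, choose a point $z_{ij}$ common to the segments $y_iy_j$ and $y_{i+1}y_{j+1}$. Such a point exists: otherwise $y_i<y_{i+1}<y_j<y_{j+1}$, and a line separating the two segments contradicts $(*)$.

Let a convex set $S$ meet four gaps, of which $G_i$ is the first and $G_j$ is the third. Then $i+2\le j\le k-1$, and there are points $q_1,\ldots,q_4\in S\cap P$ with
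\begin{equation*}
y_i<q_1<y_{i+1}<q_2<y_j<q_3<y_{j+1}<q_4.
\end{equation*}
If $z_{ij}\notin\conv\{q_1,\ldots,q_4\}$, then some open half-plane contains $z_{ij}$ and none of $q_1,\ldots,q_4$. It contains an endpoint of each of the two segments through $z_{ij}$. But both cyclic arcs between these two endpoints contain one of $q_1,\ldots,q_4$, contradicting $(*)$. Hence $z_{ij}\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Form $P$ by choosing a point of $S\cap T\cap X$ for all $S,T\in\mathcal S$ for which this set is nonempty, allowing $S=T$. Let $\mathcal F$ consist of the nonempty sets $S\cap P$ with $S\in\mathcal S$. Let $\nu$ be the largest number of pairwise disjoint members of $\mathcal F$, and let $s$ be the number of bodies that miss $X$. Two bodies meet on $X$ exactly when they meet on $P$, so the $(p,2)$-condition gives $s+\nu\le p-1$.

Spend one point on each body that misses $X$. If $\nu=0$ we are done. Otherwise, apply Lemma~\ref{lemma_cut} with $r=3$, so that $k=27\nu$. Each remaining body contains a separator or meets at least four gaps. By Lemma~\ref{lemma_chords}, $\mathcal S$ is pierced by at most
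\begin{equation*}
s+k+\binom{k-2}{2}\le s+\frac{k^2}{2}\le s+365\nu^2\le 365(p-1)^2
\end{equation*}
points. For $p=2$ we have $\nu=1$ and $s=0$, and the left-hand side equals $27+300=327$. The assertions about a single point follow by the pigeonhole principle.
\end{proof}

\section{Generalization to $\R^d$}\label{sec_Rd}

\paragraph{Convex curves.} Fix $d\ge2$. In this section a simple curve $X\subset\R^d$ is called \emph{convex} if no hyperplane contains more than $d$ of its points. The moment curve $t\mapsto(t,t^2,\ldots,t^d)$ is an example. For families that satisfy the $(p,2)$-condition on such a curve, Govindarajan and Nivasch~\cite{GN} outlined a proof that $O(p^{d^3/2+O(d^2)})$ points suffice.

\subsection{A nearly linear bound}

Lemma~\ref{lemma_cut} does not depend on the dimension, and applying it with a larger constant $r$ brings the exponent of $p$ down to $1$. Put $j=(d+1)\lfloor d/2\rfloor+1$.

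\begin{theorem}\label{thm_Rd}
Suppose that a finite family $\mathcal S$ of convex bodies in $\R^d$ satisfies the $(p,2)$-condition on a convex curve $X$. Then $O(p\log^{j-1}p)$ points suffice to pierce $\mathcal S$, where the implied constant depends only on $d$.
\end{theorem}

Order the points of $X$ along the curve, starting anywhere if it is closed. The role of the crossing chords is taken by the following lemma, whose proof we include for completeness.

\begin{lemma}[Alon et al.~\cite{AKNSS}]\label{lemma_tuple}
For every set $A=\{a_1<\cdots<a_j\}\subset X$ there is a point $z_A$ that lies in $\conv\{q_0,\ldots,q_j\}$ whenever $q_0<a_1<q_1<\cdots<a_j<q_j$ on $X$.
\end{lemma}

\begin{proof}
Consider the subsets of $A$ that omit $\lfloor d/2\rfloor$ points. Any $d+1$ of them share a point, so by Helly's theorem their convex hulls have a common point $z_A$. Every half-space containing $z_A$ therefore contains more than $\lfloor d/2\rfloor$ points of $A$.

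Suppose a hyperplane strictly separates $z_A$ from $q_0,\ldots,q_j$. For each $a_i$ strictly on the side of $z_A$, the curve meets the hyperplane between $q_{i-1}$ and $a_i$, and again between $a_i$ and $q_i$. This gives at least $2\lfloor d/2\rfloor+2>d$ intersection points, a contradiction.
\end{proof}

We choose the sets $A$ by repeated halving, a simple form of the divide-and-conquer used in~\cite{AKNSS,CEGGSW}.

\begin{proof}[Proof of Theorem~\ref{thm_Rd}]
Define $P$, $\mathcal F$, $\nu$, and $s$ as in the proof of Theorem~\ref{thm_main}. Pierce the $s<p$ bodies that miss $X$ separately; as before, we may assume $\nu\ge1$. Apply Lemma~\ref{lemma_cut} with $r=2^{j-1}$, so that $k=O(p)$. Store the distinct separators in a balanced binary search tree with $h=O(\log p)$ levels. Our transversal consists of the separators, together with the points $z_A$ for all sets $A$ of $j$ nodes lying on a common path down from the root. Choosing the deepest node first, we see that there are at most $kh^{j-1}$ such sets.

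Let $S\in\mathcal S$ meet $X$ but contain no separator. Choose a set $B\subset S\cap P$ of $2^{j-1}+1$ points from different gaps, and walk down from the root as follows. At a node $y$, \emph{record} $y$ if $B$ has points on both sides of it. Then keep only the points of $B$ on a side of $y$ that has at least half of them, and pass to the subtree on that side. Any two surviving points have a node of the current subtree between them, so the walk can continue until $|B|=1$.

The set $B$ shrinks only at recorded nodes, each time by a factor of at most $2$, so at least $j$ nodes are recorded. Let $A$ consist of the first $j$. Each of them splits one of the arcs determined by the previously recorded nodes into two arcs that both contain points of the original set $B$. Hence all $j+1$ arcs determined by $A$ contain points of $S$, and $z_A\in S$ by Lemma~\ref{lemma_tuple}.
\end{proof}

\section{Conclusion}\label{sec_conclusion}

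Theorem~\ref{thm_Rd} is optimal up to the logarithmic factor, since $p-1$ disjoint bodies need $p-1$ points. For the circle, or any strictly convex planar curve, it gives $O(p\log^3p)$. The same bound holds under the stronger assumption that any $p$ bodies include three with a common point on the curve, and by~\cite{KS} it is polynomially smaller than $\HD_2(p,3)$. This answers Problem~1 of~\cite{GN}.

The constant $327$ can be lowered if one is willing to quote Kaiser's theorem. In the setting of Lemma~\ref{lemma_cut}, consider \emph{all} unions of at most $r$ intervals of $P$ that contain a member of $\mathcal F$. No $\nu+1$ of them are pairwise disjoint, so they can be pierced by $(r^2-r+1)\nu$ points of $P$. (Identify $P$ with $\{1,\ldots,|P|\}$, fill in the intervals, and round the piercing points down.) If these points and the first point of $P$ are the separators, then no union of $r$ gaps contains a member of $\mathcal F$. For $r=3$ and $\nu=1$ we may thus take $k=8$, which gives $8+\binom62=23$ points in Theorem~\ref{thm_main}(\emph{a}).

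For $p=2$, Govindarajan and Nivasch give an example that needs three points, and they expect that fewer than ten always suffice. We do not settle that question.

\end{document}
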